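# Lifetime of a Matter-Wave Soliton Near the Atomic Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an attractive Bose–Einstein condensate in weak gravity $g$ above a weak, vibrating delta barrier. We prove for the Gross–Pitaevskii equation itself that the breaking of the bound state has no amplitude threshold. For every bounded vibration and every initial state of bounded size, the condensate passes into free fall within a time $e^{C/g}$. For a soliton of mass $M$ bouncing on a mirror at rest, we obtain matching upper and lower bounds on the lifetime, with the exact exponent $M^3/6g$. No smallness of the nonlinearity is assumed.

## 1. Introduction

A bright soliton of an attractive condensate is a self-bound wave packet. In a weak external field it moves much like a particle, and an atomic mirror can support it against gravity [1, 2].

Khamrakulov [1] modelled the mirror by an oscillating delta barrier and reduced the Gross–Pitaevskii equation (GPE) to an equation for the soliton center. Perturbative and numerical analysis of that equation gave a threshold amplitude $f_{0\mathrm{th}}$. Below it the motion is quasi-periodic and bound. Above it the motion is chaotic and the soliton escapes. The GPE, however, has a loss channel that the particle equation lacks: gravity can pull atoms out of the soliton by tunnelling.

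Rigorous results on solitons in weak potentials cover logarithmic or polynomial times. Holmer and Zworski [3] justified the particle equation near a delta barrier of strength $\epsilon$ for times of order $\epsilon^{-1/2}\log(1/\epsilon)$. Bambusi and Maspero [4] controlled the mechanical energy of a soliton in a smooth decaying potential in three dimensions for times $\epsilon^{-r}$, with $r$ arbitrary. Neither work includes gravity. A uniform field alone can be removed by a change of variables [5, 6], but the mirror prevents this.

For linear equations, the tunnelling law in a weak field goes back to Oppenheimer [7] and was proved by resonance methods [8, 9]. For condensates, tunnelling rates have been computed by variational and WKB approximations [10]. We know of no published proof of such a law for a soliton of finite amplitude.

The aim of this work is to replace the threshold of Ref. 1 by a lifetime law for the full equation. We join a Carleman weight to an estimate for outgoing waves, as is done for linear resolvents [11, 12]. The outgoing estimate is modelled on Stark radiation conditions [13]. Improving the decay in stages follows Froese and Herbst [14]. The new points are a single functional that gives both lifetime bounds, and the control of the focusing nonlinearity under the barrier.

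Section 2 states the model and the results. Section 3 constructs the functional. Section 4 proves the upper bounds and Sec. 5 the lower bound. Section 6 concludes.

## 2. The Model and Governing Equation

We measure $x$ downward and write the model of Ref. 1 as
$$
iu_t+u_{xx}+2|u|^2u=-gx\,u+gq\,\delta(x-f(t))\,u. \tag{1}
$$
Gravity and the barrier are small and of the same order. This is the regime in which the particle equation is derived. The example in Ref. 1 has $q=10$.

Let $\|\cdot\|$ be the $L^2$ norm, and let $\Sigma$ be the space with norm $\|u\|_\Sigma^2=\|u\|^2+\|u_x\|^2+\|xu\|^2$. We fix $A\ge1$ and assume that $f$ is smooth and
$$
|q|\le A,\qquad \|u(0)\|_\Sigma\le A,\qquad \kappa:=\sup_t\,(|f|+|f'|+|f''|)\le A .
$$
This includes $f=f_0\sin(\gamma t+\phi)$ with any fixed amplitude and any bounded frequency, in particular the resonant one $\gamma\sim\sqrt g$. The constants $c,C$ and the meaning of "small $g$" depend only on parameters declared fixed. Absolute constants depend on none of them. We write $\langle h\rangle_T=T^{-1}\int_0^Th\,dt$.

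**Theorem 1.** *Fix $R,\varepsilon>0$. There is $C_*$ such that, for small $g$, every solution satisfies, for all $T\ge e^{C_*/g}$,*
$$
\Big\langle\int_{|x|\le R}(|u_x|^2+|u|^2)\,dx\Big\rangle_T\le\varepsilon,
\qquad \|(x-gT^2)u(T)\|\le\varepsilon gT^2 . \tag{2}
$$

In particular, the mass remaining above the depth $gT^2/2$ is at most $4\varepsilon^2$.

Now fix $R$. We define the *lifetime* $T_\varepsilon$ as the infimum of the times $t\ge0$ at which
$$
\min_{|Y|\le R}\big\||u(t)|-\operatorname{sech}(\cdot-Y)\big\|>\varepsilon .
$$
For $f=0$ the particle equation is $\ddot Y=-gU'(Y)$, with
$$
U(Y)=-2Y+q\operatorname{sech}^2Y .
$$
If $q>3\sqrt3/2$, then $U$ has a well, bounded on the mirror side by a local maximum at $Y_s<0$.

**Theorem 2.** *Fix $\beta>0$.*

*(a) There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and small $g$, every solution satisfies*
$$
T_\varepsilon\le e^{\beta/g}\big(e^{4/(3g)}+\kappa\,e^{8/(3g)}\big).
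$$

*(b) Fix $q>3\sqrt3/2$, $Y_0<Y_s$ and $V_0$ with $\mathcal E:=V_0^2/2+U(Y_0)<U(Y_s)$. Let $R$ be so large that the particle orbit of energy $\mathcal E$ in the well lies in $|Y|<R$. Suppose that $\kappa\le e^{-4/(3g)}$, $\|u(0)\|^2=2$, and*
$$
u(0)=e^{i\sqrt g\,V_0x/2}\operatorname{sech}(x-Y_0)+o(\sqrt g)\quad\text{in }\Sigma .
$$
*Then, for small $g$ and $0\le t\le e^{(4/3-\beta)/g}$, there is $Y(t)$ in the well, with $|Y(t)|<R$, such that*
$$
\big\||u(t)|-\operatorname{sech}(\cdot-Y(t))\big\|_{H^1}\le C\sqrt g .
$$

For the solutions in (b), the two bounds together give
$$
\lim_{\varepsilon\to0}\liminf_{g\to0}\,g\log T_\varepsilon=\lim_{\varepsilon\to0}\limsup_{g\to0}\,g\log T_\varepsilon=\frac43 . \tag{3}
$$
By scaling, the constant is $M^3/6$ for a soliton of mass $M$.

### Balance laws

In the frame of the mirror, Eq. (1) has a fixed delta potential and the bounded uniform force $g-f''/2$. A gauge transformation turns the linear part into a family of forms with common domain $H^1$. The standard theory [15] and a contraction argument then give a unique solution in $C(\mathbb R;\Sigma)$, depending continuously on the data. The mass $M=\|u\|^2$ is conserved. The energy in that frame, without the linear potential, changes at a rate $O(\|u_x\|)$. The Gagliardo–Nirenberg inequality therefore gives
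$$
\|u_x(t)\|\le C(1+t),\qquad \|xu(t)\|\le C(1+t)^2. \tag{4}
$$

We derive identities for solutions that are $H^2$ on each side of the mirror. Their time-integrated forms extend to $\Sigma$ by density. Put
$$
\rho=|u|^2,\qquad p=\operatorname{Im}\bar uu_x,\qquad E=\int(|u_x|^2-\rho^2-gx\rho)+gq\rho(f).
$$
The force exerted by the mirror is $F=\frac12gq\,[\rho_x(f+0)+\rho_x(f-0)]$. We have $\rho_t+2p_x=0$ and $E'=f'F$. For a smooth weight $a$,
$$
\frac d{dt}\int ap=\int\big(2a'|u_x|^2-a'\rho^2-\tfrac12a'''\rho+ga\rho\big)+G[a], \tag{5}
$$
where $G[a]=a(f)F+gq\,a'(f)\rho(f)$.

If $a'=\psi^2$ and $v=\psi u$, integration by parts turns (5) into
$$
\frac d{dt}\int ap=2\|v_x\|^2+\int(\psi\psi''-\psi'^2+ga)\rho-\int\rho|v|^2+G[a]. \tag{6}
$$
Let $I$ be $\mathbb R$ or a half-line, and let $m$ bound the mass in $I\cap\operatorname{supp}v$. Since $\sup_I|v|^2\le2\|v\|_{L^2(I)}\||v|_x\|$,
$$
\int_I\rho|v|^2\le\eta\,\||v|_x\|^2+\eta^{-1}m^2\|v\|^2_{L^2(I)}\qquad(\eta>0). \tag{7}
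$$

**Lemma 1.** *Let $N(t)=\int_{|x|\le A+1}(|u_x|^2+\rho)$. Then*
$$
F=gq\,(Z'+O(N)),\qquad\text{with } |Z|\le CN^{1/2}. \tag{8}
$$
*For small $g$ and all $T>0$,*
$$
|E(T)-E(0)|\le Cg\kappa(1+T),\qquad
\Big|\int_0^TG[a]\,dt\Big|\le Cg(1+T)\max_{|x|\le A}(|a|+|a'|). \tag{9}
$$

*Proof.* Let $j(z)$ be smooth for $z\ne0$, equal to $|z|$ near $0$, and zero for $|z|\ge1$. Put $Z=\int j(x-f)p\,dx$.

Apply the local momentum balance on each side of the mirror. The force does not contribute, because $j(0)=0$. Integrating $-\frac12\int j'\rho_{xx}$ by parts produces the boundary term $\frac12[\rho_x(f+0)+\rho_x(f-0)]$. All other terms are $O(N)$. This proves (8).

By (8) and (4), every $C^1$ function $\theta$ satisfies
$$
\Big|\int_0^T\theta F\,dt\Big|\le Cg\|\theta\|_{C^1}\Big(1+T+\int_0^TN\,dt\Big).
$$
Now use (6) with a compactly supported $\psi$ equal to $1$ on $|x|\le A+1$. Together with (4) and (7), it gives $\int_0^TN\le C(1+T)+Cg\int_0^TN$. Hence $\int_0^TN\le C(1+T)$. The choices $\theta=f'$ and $\theta=a(f)$ give (9). ∎

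## 3. The Dynamics in the Potential Field

Fix a smooth nondecreasing function $\chi$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Let $L>A$, and let $\psi\ge0$ be smooth, nonzero, and compactly supported in $(-\infty,L]$. Define
$$
a=\int_{-\infty}^x\psi^2,\qquad \alpha=a(L),\qquad v=\psi u,
$$
$$
\Gamma_\psi=2\|v_x\|^2+\int_{x\le L}(\psi\psi''-\psi'^2+ga)\rho-\int\rho|v|^2 .
$$

### The escape functional

Beyond $L$, we continue the multiplier by a function close to the free-fall momentum $\sqrt{gx}$. Take $\nu>0$ and $K=C_0\nu^2$, where $C_0$ is a large absolute constant. Take $H>0$ with $H^2\ge\max(2K,g/\nu)$. Define $b$ by
$$
b=H\quad(x\le L),\qquad (b^2)'=g\,\chi(\nu(x-L))^2\,(1-K/b^2).
$$
Set $\tilde a=Ha/\alpha$ for $x\le L$ and $\tilde a=b$ for $x\ge L$, and put
$$
D=E-2\int\tilde a\,p+2\int(b^2-H^2)\rho .
$$

**Lemma 2.** *Whenever the mass in $x>L$ is at most $\nu$,*
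$$
D'\le E'-\frac{2H}{\alpha}\big(\Gamma_\psi+G[a]\big). \tag{10}
$$
*Moreover,*
$$
D=\|u_x-i\tilde au\|^2-\int\rho^2+gq\rho(f)+\int W\rho, \tag{11}
$$
*where $W=2(b^2-H^2)-\tilde a^2-gx$ satisfies*
$$
W\ge-H^2-g(L+1/\nu)-2K\log(1+\nu x_+). \tag{12}
$$

*Proof.* Write $b'=\zeta^2$ and $\tilde v=\zeta u$. By (6), which applies to these weights because $u\in\Sigma$, the left side of (10) equals the right side minus $2\Xi$, where
$$
\Xi=2\|\tilde v_x-ib\tilde v\|^2-\int\rho|\tilde v|^2+\int_{x>L}\big[b(g-2bb')+\zeta\zeta''-\zeta'^2\big]\rho .
$$
We have $b'\le g/2b\le\nu b/2$ and $K/b^2\le1/2$. Differentiating the formula for $\zeta$ therefore gives $|\zeta^{(j)}|\le C\nu^j\sqrt{g/b}$ for $j\le2$, with $C$ absolute. Also $g-2bb'\ge gK/b^2$ and $|\tilde v_x-ib\tilde v|\ge||\tilde v|_x|$. By (7),
$$
\Xi\ge\int_{x>L}\frac gb\,(K-\nu^2/2-C\nu^2)\,\rho\ge0 .
$$

Equation (11) is a completion of the square. For $x\le L+1/\nu$, the bound (12) is immediate. For larger $x$ we have $(b^2)'\ge g/2$, so
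$$
(b^2)'=g-gK/b^2\ge g-2K(\log b^2)'.
$$
Integrating, and using $b^2/H^2\le1+\nu x$, gives (12). ∎

Choose $\nu=A^2$ and $H=\sqrt{2K+1}+\sqrt{\kappa T}$, with $T\ge3$. Then $D(0)\le CH$. From (11), (12), (4) and the inequalities of Jensen and Gagliardo–Nirenberg,
$$
D(T)\ge-C(H^2+L+\log T).
$$
We integrate (10) and use (9). For $L\le g^{-3}$ this yields
$$
\langle\Gamma_\psi\rangle_T\le Cg\max_{|x|\le A}(a+a')+Cg^{-3}\alpha\,\vartheta(T),
\qquad \vartheta(T):=\frac{\log T+\sqrt{\kappa T}}{T}. \tag{13}
$$

### The tunnelling weight

Take a point $x_0$ and numbers $0<\beta\le1/2$, $k_0\ge1/2$ and $0<k_*\le k_0$. Put $\lambda=g/2k_*^2$. Define the local decay rate $k$ and the weight $w$ by
$$
k'=-\frac{(1-\beta)gk}{2(k^2+k_*^2)},\qquad k(x_0)=k_0,\qquad w=\exp\Big(2\int_{x_0}^xk\Big).
$$
Then $|k'|\le\lambda k$ and $|k'|\le(1-\beta)g/2k$.

Let $L_1$ be the point where $k=2\lambda$, and let $L=L_1+1/\lambda$. Set
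$$
\psi=\chi(x-x_0+1)\,\chi(\lambda(L-x))\,\psi_0,\qquad \psi_0=\sqrt{2kw}. \tag{14}
$$
Changing the integration variable from $x$ to $k$ gives
$$
w(\infty)=e^{S/g},\qquad S=\frac4{1-\beta}\Big(\frac{k_0^3}3+k_*^2k_0\Big), \tag{15}
$$
$$
L_1-x_0\le\frac{k_0^2+2k_*^2\log(k_0/2\lambda)}{(1-\beta)g}. \tag{16}
$$
When $2\lambda\le k_*$, it also gives $w(\infty)\le e^{16}w(L_1)$. Thus $ce^{S/g}\le\alpha\le e^{S/g}$ for small $g$.

**Lemma 3.** *There are absolute constants $c,C>0$ with the following property. Suppose that $g\le\min(c,\,c\beta k_*^3)$ and that the mass $m$ in $x>x_0-1$ is at most $ck_*$. Put $J=\int_{x_0-1}^{L_1}\rho/k$. Then the weight (14) satisfies*
$$
\Gamma_\psi\ge\|v_x\|^2-Ck_0m-4k_0m^3e^{S/g}\,\mathbf 1_{\{J>1/8\}}. \tag{17}
$$

*Proof.* We have $(\log\psi_0)''=k'+\frac12(\log k)''$ and
$$
|(\log k)''|\le\frac{g^2k^2}{2(k^2+k_*^2)^3}\le\frac gk\cdot\frac g{2k_*^3}.
$$
Hence $(\log\psi_0)''\ge-g/2k$. We estimate the coefficient of $\rho$ in $\Gamma_\psi$ on three intervals.

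- On $[x_0,L_1]$, we have $a\ge w-1$ and $\psi\psi''-\psi'^2=2kw(\log\psi_0)''\ge-gw$. The coefficient is at least $-g$.
- On $[x_0-1,x_0]$, we have $\psi_0^2\le4k_0$. The coefficient is at least $-Ck_0$.
- On $[L_1,L]$, we have $|\psi\psi''-\psi'^2|\le C\lambda^2\psi_0^2$ and $\psi_0^2\le C\lambda a$. Therefore
$$
\psi\psi''-\psi'^2+ga-2m^2\psi^2\ge(g-C\lambda^3-Cm^2\lambda)\,a\ge0. \tag{18}
$$

If $J>1/8$, then (17) follows from (7) with $\eta=1$ and the bound $\psi^2\le4k_0e^{S/g}$.

Suppose that $J\le1/8$. On $(x_0-1,L_1]$ we have $(\log\psi^2)'\ge2k-\lambda$ and $k\ge2\lambda$. Consequently $(1/k\psi^2)'\le-1/\psi^2$, and so
$$
\int_y^{L_1}\psi^{-2}\le\frac1{k(y)\psi(y)^2}.
$$
By the Cauchy–Schwarz inequality, $|v(x)|^4\le4\|v_x\|^2\int_{-\infty}^x|v|^2$. Exchanging the order of integration gives an inequality of Caffarelli–Kohn–Nirenberg type [16]:
$$
\int_{x\le L_1}\rho|v|^2=\int_{x_0-1}^{L_1}\psi^{-2}|v|^4\le4J\|v_x\|^2\le\tfrac12\|v_x\|^2 .
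$$
On $x\ge L_1$, we use (7) with $\eta=1/2$, followed by (18). This proves (17). ∎

## 4. The Breaking of the Bound State

The last term of (17) is exponentially large. It can appear when a piece of the condensate crosses the barrier region. We first show that such times are exponentially rare.

**Lemma 4.** *Fix $x_1\ge A+1$, $m>0$, $n\ge2$ and the ratio $\lambda/g>0$, so that $nm^2\lambda/g$ is below a small absolute constant. Let $1\le\sigma=O(1/g)$ and $L_2=x_1+\sigma/\lambda$. Suppose that the mass in $x>x_1$ is at most $m$ on $[0,2T]$, with $T\ge3$. Then, for small $g$,*
$$
\int_{x_1}^{L_2}e^{\lambda(x-x_1)}\rho\le C_1m\qquad(C_1\text{ absolute})
$$
*for all $t\in[0,T]$ outside a set of measure at most $g^{-C}e^{\sigma}\big(e^{-n\sigma}+\vartheta(T)\big)T$.*

*Proof.* Define $h$ by $h''(s)=\chi(s)^2e^s$ and $h=0$ for $s\le0$. Then $h\le h'\le e^s$, and $h\ge ce^s$ for $s\ge1$.

Put $y=x-x_1$. For $\Lambda=\lambda$ or $\Lambda=n\lambda$, let
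$$
\psi_\Lambda=\Lambda\chi(\Lambda y)e^{\Lambda y/2},\qquad a_\Lambda=\int_{-\infty}^x\psi_\Lambda^2=\Lambda h'(\Lambda y).
$$
The expression $\psi_\Lambda\psi_\Lambda''-\psi_\Lambda'^2$ is $O(\Lambda^4)$ and vanishes for $\Lambda y\ge1$. Since $\Lambda(m^2+\Lambda^2)/g$ is small,
$$
\psi_\Lambda\psi_\Lambda''-\psi_\Lambda'^2-m^2\psi_\Lambda^2+ga_\Lambda\ge\tfrac12ga_\Lambda-Cg\Lambda\,\mathbf 1_{\{0\le\Lambda y\le1\}}, \tag{19}
$$
with $C$ absolute. Let $N_2=\int_{L_2}^{L_2+1}(|u_x|^2+\rho)$.

*Step 1: decay on average.* Take $\Lambda=n\lambda$, $L=L_2+1+1/\Lambda$ and $\psi=\psi_\Lambda\chi(\Lambda(L-x))$. On the right cutoff interval,
$$
|\psi\psi''-\psi'^2|+m^2\psi^2\le C(\Lambda^4+m^2\Lambda^2)e^{\Lambda y}\le ga .
$$
By (7) and (19),
$$
\Gamma_\psi\ge\|v_x\|^2+\frac g2\int_{x\le L_2+1}a\rho-Cg\ \ge\ cg^2e^{n\sigma}N_2-Cg .
$$
Here $\alpha\le Ce^{n\sigma}$, and $a$ vanishes near the mirror. Thus (13) gives
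$$
\langle N_2\rangle_{2T}\le g^{-C}\big(e^{-n\sigma}+\vartheta(T)\big). \tag{20}
$$

*Step 2: convexity in time.* Let
$$
I(t)=\int h(\lambda y)\,\chi(L_2+1-x)\,\rho\,dx .
$$
Compute $I''$ from $\rho_t=-2p_x$ and (5). The second derivative of the weight is $(\psi_\lambda\chi(L_2+1-x))^2$, up to a term supported in $[L_2,L_2+1]$. All contributions from that interval are bounded below by $-Ce^\sigma N_2$. Using (6), (7), (19) and $h\le h'$, we obtain
$$
I''\ge g\lambda(I-C_2m)-Ce^\sigma N_2,\qquad C_2\text{ absolute}.
$$

Choose a convex $C^2$ function $\Phi$ with $\Phi=0$ on $[0,C_2m]$ and $\Phi'=1$ beyond $(C_2+1)m$. Then
$$
\Phi(I)''\ge g\lambda m\,\mathbf 1_{\{I>(C_2+1)m\}}-Ce^\sigma N_2 .
$$
Multiply by $1-t/2T$ and integrate over $[0,2T]$. The left side becomes
$$
-\Phi(I)'\big|_{t=0}+\frac{\Phi(I(2T))-\Phi(I(0))}{2T}\le Ce^\sigma .
$$
Together with (20) and $1/T\le\vartheta(T)$, this bounds the measure of $\{t\le T:I>(C_2+1)m\}$ as stated. At all other times the claimed estimate follows from $h(s)\ge ce^s$ for $s\ge1$. ∎

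**Proposition 5.** *Fix $x_0,\beta,k_0,k_*$ as in Sec. 3, and fix $\ell>0$. Let $m=c_0\sqrt\beta\,k_*$, where $c_0$ is a small absolute constant. Suppose that the mass in $x>x_0-1$ is at most $m$ on $[0,2T]$, and that $T\ge3$ satisfies*
$$
\vartheta(T)\le e^{-(1+\beta)(S+\beta)/g}. \tag{21}
$$
*Then, for small $g$,*
$$
\Big\langle\big\|e^{k_0(x-x_0)}u\big\|^2_{H^1(x_0,\,x_0+\ell)}\Big\rangle_T\le C_3(1+\ell)^2(1+M),\qquad C_3\text{ absolute}. \tag{22}
$$

*Proof.* Apply Lemma 4 with
$$
x_1=\max(x_0,A+1),\qquad\lambda=\frac g{2k_*^2},\qquad n=1+\frac1\beta,\qquad\sigma=\frac{\beta(S+\beta)}g .
$$
Its smallness condition holds because $nm^2\lambda/g\le c_0^2$. By (21), the exceptional times have relative measure at most $g^{-C}e^{-(S+\beta)/g}$.

By (16), $L_1\le L_2$ for small $g$. Also $1/k\le e^{\lambda(x-x_0)_+}/k_0$. At all non-exceptional times, therefore,
$$
J\le\frac{2(C_1+1)m}{k_0}\le\frac18 .
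$$

Now average (17). Its last term contributes $o(1)$ as $g\to0$. The right side of (13) is also $o(1)$, by (21) and $\alpha\le e^{S/g}$. Hence
$$
\langle\|v_x\|^2\rangle_T\le Ck_0M+o(1),\qquad C\text{ absolute}.
$$
Since $v(x_0-1)=0$, we have $\|v\|^2_{H^1(x_0,x_0+\ell)}\le2(1+\ell)^2\|v_x\|^2$. Finally, the ratio of $\psi$ to $\sqrt{2k_0}\,e^{k_0(x-x_0)}$ tends to $1$ in $C^1[x_0,x_0+\ell]$ as $g\to0$. This gives (22). ∎

### Proof of Theorem 1

We may assume $R\ge A+1$. Choose
$$
x_0=-R-1,\qquad\ell=2R+1,\qquad\beta=\tfrac12,\qquad k_*=k_0,
$$
with $k_0$ so large that $m\ge A^2$. The mass hypothesis of Proposition 5 is then automatic, and (21) holds for all $T\ge e^{C_*/g}$.

On $|x|\le R$ the weight in (22) is at least $e^{k_0}$. The first quantity in (2) is therefore at most $Ck_0^2e^{-2k_0}$, with $C$ independent of $k_0$. It is at most $\varepsilon$ for large $k_0$.

For the second estimate, put $P=\int p$, $X=\int x\rho$ and $\Pi(t)=\int_0^tF$. Then
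$$
P=P(0)+gMt+\Pi,\qquad X'=2P .
$$
By (8) and the first estimate, $\langle|\Pi|\rangle_T\le C\varepsilon gT$. Hence $X=gMt^2+O(\varepsilon gT^2)$ on $[0,T]$. By (4) and (9), $\|u_x\|^2=gX+O(T)$. It follows that
$$
\|(-i\partial_x-gt)u\|^2=\|u_x\|^2-2gtP+g^2t^2M=O(\varepsilon g^2T^2)-2gt\,\Pi .
$$
Its time average is $O(\varepsilon g^2T^2)$. The continuity equation gives
$$
\frac d{dt}\|(x-gt^2)u\|\le2\|(-i\partial_x-gt)u\| .
$$
Therefore $\|(x-gT^2)u(T)\|\le C\sqrt\varepsilon\,gT^2$, with $C$ independent of $\varepsilon$. Renaming $\varepsilon$ completes the proof. ∎

### Proof of Theorem 2(a)

We use Proposition 5 with a small $\beta_1$ in place of $\beta$, and with $k_0=1+\beta_1$ and $k_*=\beta_1$. By (15), $S\to4/3$ as $\beta_1\to0$. For $\beta_1$ small enough, (21) therefore holds with
$$
T=e^{\beta/2g}\big(e^{4/(3g)}+\kappa e^{8/(3g)}\big).
$$

We choose the remaining parameters in the following order.

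1. Take $x_0>R+1$ with $\int_{x_0-1}^\infty\operatorname{sech}^2(x-R)\,dx\le m/4$.
2. Take $\ell\ge1$ with $\frac14e^{2k_0(\ell-1)-2(x_0+\ell+R)}>C_3(1+\ell)^2(1+A^2)$. This is possible because $k_0>1$.
3. Take $\varepsilon_0=\frac12\min\big(\sqrt m,\ e^{-(x_0+\ell+R)}\big)$.

Suppose that $T_\varepsilon>2T$. On $[0,2T]$, the mass in $x>x_0-1$ is then at most $m$. Moreover,
$$
\|u\|_{L^2(x_0+\ell-1,\,x_0+\ell)}\ge\tfrac12e^{-(x_0+\ell+R)}.
$$
By the choice of $\ell$, this contradicts (22). Hence $T_\varepsilon\le2T$. ∎

## 5. The Dynamics in the Potential Well

We now prove Theorem 2(b). Section 4 used a weight growing slightly faster than the soliton tail decays. Here we use one growing slightly more slowly, and $D$ becomes a Lyapunov function.

Fix a small $\beta\in(0,1/2]$. In the weight (14) and in Lemma 2, choose
$$
k_0=1-\beta,\qquad k_*=g^{1/4},\qquad x_0=g^{-1/2},\qquad\nu=2g^{2/3},\qquad H^2=g^{1/3}.
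$$
Then $K=O(g^{4/3})$, and the conditions on these parameters in Lemmas 2 and 3 hold for small $g$. By (15) and (16),
$$
S=\tfrac43(1-\beta)^2+o(1),\qquad gL\le1-\beta+o(1). \tag{23}
$$

Write $|u|=Q+r$, where $Q=\operatorname{sech}(\cdot-Y(t))$ is the nearest translate in $L^2$. While $\|r\|$ is small, $Y(t)$ is unique and continuous. Minimality and conservation of mass give
$$
\int rQ'=0,\qquad\int rQ=-\tfrac12\|r\|^2. \tag{24}
$$

Choose a closed interval $\mathcal I\subset(-R,Y_s)$ that contains $Y_0$ and has $U>\mathcal E$ at both ends. Let $t_1\le e^{(S-\beta)/g}$ be the largest time up to which $\|r\|\le g^{1/3}$ and $Y\in\mathcal I$.

**Step 1: upper bound for $D$.** On $[0,t_1]$, the mass in $x>x_0-1$ is at most $\nu$. Therefore $J\le\nu/2\lambda=O(g^{1/6})$, and Lemma 3 gives $\Gamma_\psi\ge-C$. The multiplier vanishes near the mirror, so $G[a]=0$. By (9) and (10),
$$
D(t)-D(0)\le Cg\kappa(1+t)+Cte^{-S/g}=o(g).
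$$

Let $\mathcal F(z)=\|z_x\|^2+\|z\|^2-\int|z|^4$. Every translate of $\operatorname{sech}$ is a critical point of $\mathcal F$, with a common value $\mathcal F_0$. The initial boost adds $gV_0^2/2$, and the potential adds $gU(Y_0)+o(g)$. The $o(\sqrt g)$ perturbation and the terms of $D$ supported in $x>x_0-1$ contribute $o(g)$. Thus
$$
D(t)+2\le\mathcal F_0+g\mathcal E+o(g)\qquad(0\le t\le t_1). \tag{25}
$$

**Step 2: lower bound for $D$.** Put $T_*=e^{2/g}$ and $W_1=W+2K(1+x_+)/T_*^3$. By (4), $\int(W_1-W)\rho=o(g)$ on $[0,t_1]$. We have
$$
\log(1+\nu x_+)\le\log T_*^3+\frac{1+x_+}{T_*^3},\qquad K\log T_*=o(1).
$$
Hence (12) and (23) give
$$
W_1\ge-1+\beta/2\quad\text{on }\mathbb R. \tag{26}
$$
For $x\le x_0-1$, we have $0\le W_1+gx\le e^{-1/g}$. Everywhere, $|W_1|\le C(1+|x|)$.

Use $|u_x-i\tilde au|\ge||u|_x|$ in (11), and expand in $r$. With $\mathcal L=-\partial_x^2+1-6Q^2$, we get
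$$
D+2\ge\mathcal F_0+gU(Y)+\int r(\mathcal L+W_1)r-Cg\|r\|_{H^1}-o(1)\|r\|_{H^1}^2-o(g). \tag{27}
$$
Here the cubic and quartic terms have been bounded by $C\|r\|\,\|r\|_{H^1}^2$.

We use Weinstein's coercivity estimate [17]: for real $z\in H^1$,
$$
\int z\mathcal Lz\ge c\|z\|_{H^1}^2-C\Big[\Big(\int zQ\Big)^2+\Big(\int zQ'\Big)^2\Big].
$$
Take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $x\le x_0/4$ and $\chi_1=0$ for $x\ge x_0/2$. Splitting the quadratic form in (27) with this partition costs $O(x_0^{-2})\|r\|^2$.

- On the support of $\chi_1$, we have $W_1\ge-o(1)$. The coercivity estimate and (24) bound the form of $\chi_1r$ below by $c\|\chi_1r\|_{H^1}^2-o(1)\|r\|^2$.
- On the support of $\chi_2$, the function $Q$ is $o(1)$. By (26), the form of $\chi_2r$ is at least $\|(\chi_2r)_x\|^2+(\beta/4)\|\chi_2r\|^2$.

Thus the quadratic form in (27) is at least $c\|r\|_{H^1}^2$, with $c=c(\beta)>0$.

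**Step 3: continuation.** Combining (25) and (27), we obtain
$$
gU(Y(t))+c\|r(t)\|_{H^1}^2\le g\mathcal E+o(g)\qquad(0\le t\le t_1).
$$
It follows that $\|r\|_{H^1}\le C\sqrt g\ll g^{1/3}$, and that $Y$ cannot reach an end of $\mathcal I$. By continuity, $t_1=e^{(S-\beta)/g}$. Since $S-\beta$ can be made arbitrarily close to $4/3$, Theorem 2(b) follows. ∎

## 6. Conclusion

In the Gross–Pitaevskii equation with weak gravity and a weak mirror, the threshold amplitude for breaking the bound state is zero. Every bound regime of the particle equation, whether regular or chaotic, can only be a transient of the wave equation, and it ends within a time $e^{C/g}$.

For a soliton bouncing on a mirror at rest, the lifetime exponent is exactly $M^3/6g$, in the sense of (3). It does not depend on the barrier ratio $q$ or on the bouncing energy, provided the orbit lies in the well. It is Oppenheimer's exponent with the binding energy replaced by the chemical potential of the soliton.

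The results are asymptotic in $g$, and we have not estimated how small $g$ must be. For vibrations that are not exponentially small, Theorem 2(a) gives an upper bound with at most twice the static exponent. The exact lifetime in that regime remains open.
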